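\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Determining families for the duality between utility transforms and probability distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers, Liu and Wang showed that a distributional transform commuting with all utility transforms is a probability distortion, and that one commuting with all probability distortions is a utility transform. We determine exactly which families of utility functions can replace the full class in the first statement. They are the families with dense orbits on three-outcome lotteries. The same families characterize quantiles and Choquet quantiles. We prove a dual criterion for all families of continuous distortion functions, and show that no criterion of the same kind exists for discontinuous ones. On each side of the original duality, two explicit piecewise linear functions suffice, and a single transform never does. The transform is not assumed to be monotone, continuous or measurable.

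\medskip
\noindent\textbf{Key-words}: Distributional transforms, commutation, probability distortions, utility transforms, Choquet quantiles
\end{abstract}

\section{Introduction}

A distributional transform turns one probability distribution into another. Two kinds underlie the classical models of choice under risk. A utility transform relabels outcomes, as in expected utility theory. A probability distortion reweights cumulative probabilities, as in the theory of \citet{Y87}. \citet{CLW25} proved that each of the two classes consists of exactly those transforms that commute with every member of the other.

Although this is one axiom on each side, it stands for a continuum of equations. A modeller may accept that a transform is unaffected by a lump-sum transfer, a change of currency or a particular insurance contract, and still doubt that it is unaffected by every nonlinear rescaling. We ask which families of equations already force the conclusion, and how small such a family can be.

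The literature supplies particular families, mostly for real-valued mappings. \citet{C09} characterizes quantiles, and \citet{LSW21} probability distortions, by commutation with increasing bijections together with monotonicity and semicontinuity. \citet{FLW23} remove the side conditions for quantiles by using all increasing continuous functions, and \citet{LMW26} do so for Choquet quantiles. The last two papers also note that two-piece linear functions are enough for mappings that are continuous in the supremum norm. The closest work is \citet{A26}, who asks how small the family can be without continuity, and proves that all translations, floors and caps together suffice. Applied to each quantile of the output, that result also reduces the family needed for probability distortions, although the family remains a continuum. In the opposite direction, \citet{BL26} compute the group of bijections commuting with a given Lambda-quantile. We know of no earlier necessary and sufficient condition, and of no finite sufficient family, on either side of the duality.

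Section \ref{sec:PD} answers both questions for families of utility functions. A family characterizes probability distortions if and only if the only means of three ordered numbers that commute with it are the smallest, the middle and the largest number. This is in turn equivalent to the density of certain orbits, a condition on the family alone. One translation and one insurance layer satisfy it, and two is the least possible number.

Section \ref{sec:UT} treats the dual problem. A family of continuous distortion functions characterizes the transforms induced by increasing functions if and only if no nontrivial self-map of $[0,1]$ commutes with it. This too is equivalent to the density of orbits. Continuity of the utility function can only be forced by distortions with jumps, and again the least number needed is two. For general families with jumps we give a sufficient condition but not a full classification. We prove that no classification can rest on the behaviour of the family on finite sets, as the two criteria above do.

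Section \ref{sec:CQ} removes law invariance and gives the optimal answer to the question of \citet{A26}. Section \ref{sec:disc} interprets the results. Proofs are in Appendices \ref{app:1}--\ref{app:5}, and Appendix \ref{app:gen} covers unbounded distributions.

\section{The Model}

Write $\M$ for the set of distributions on $\R$ with compact support, viewed either as measures or as cdfs. Monotonicity is meant in the weak sense, and $f(x+)$, $f(x-)$ are one-sided limits. The point mass at $x$ is $\delta_x$, and $B_p=p\delta_0+(1-p)\delta_1$. A \emph{quantile} is one of the mappings
\begin{align*}
q_p(F)&=\inf\{x:F(x)\ge p\},\quad p\in(0,1],\\
q_p^+(F)&=\inf\{x:F(x)>p\},\quad p\in[0,1).
\end{align*}
Following \citet{CLW25}, we call an increasing continuous $u:\R\to\R$ a \emph{utility function} (UF), and an increasing $d:[0,1]\to[0,1]$ fixing $0$ and $1$ a \emph{distortion function} (DF).

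\begin{definition}
\begin{enumerate}[(i)]
\item For a DF $d$, let $T_d(F)(x)=(d\circ F)(x+)$. These \emph{probability distortions} form the set $\cD$.
\item For an increasing $u:\R\to\R$, let $T^u(F)$ be the law of $u(X)$ when $X$ has law $F$. These mappings form the set $\cU^*$. Those with continuous $u$ are the \emph{utility transforms}, and form the set $\cU$.
\item For a set $\mathcal T$ of mappings $\M\to\M$, let $\cC(\mathcal T)$ be the set of all $T:\M\to\M$ with $T\circ T'=T'\circ T$ for every $T'\in\mathcal T$.
\end{enumerate}
\end{definition}

For a family $\cS$ of UFs and a family $\cW$ of DFs, we abbreviate
$$\cC(\cS)=\cC(\{T^u:u\in\cS\}),\qquad \cC(\cW)=\cC(\{T_d:d\in\cW\}).$$
A mapping $\rho:\M\to\R$ \emph{commutes with} $\cS$ if $\rho\circ T^u=u\circ\rho$ for every $u\in\cS$. Commutation with a family always means commutation with each member.

Theorems 1 and 2 of \citet{CLW25} state that $\cC(\cU)=\cD$ and $\cC(\cD)=\cU$. We use only their elementary half, namely
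\begin{equation}\label{eq:easy}
T_d\circ T^u=T^u\circ T_d\quad\text{for every DF $d$ and every UF $u$}.
\end{equation}
The $\{0,1\}$-valued DFs are $\id_{[p,1]}$ with $p>0$ and $\id_{(p,1]}$ with $p<1$. They send $F$ to the point masses at $q_p(F)$ and $q_p^+(F)$ respectively, so \eqref{eq:easy} includes the fact that quantiles commute with UFs. Since $T_d(F)=d\circ F$ outside a countable set, we also have $T_d\circ T_e=T_{d\circ e}$.

\section{Probability distortions}\label{sec:PD}

Let $\Delta=\{(a,x,b)\in\R^3:a\le x\le b\}$. Its elements may be read as lotteries with three equally likely outcomes, and a UF acts on them coordinatewise. A \emph{mean} is any function $m:\Delta\to\R$ with $a\le m(a,x,b)\le b$. It commutes with $\cS$ if $m(u(t))=u(m(t))$ for all $t\in\Delta$ and $u\in\cS$. The three \emph{coordinates} $m\equiv a$, $m\equiv x$ and $m\equiv b$ commute with every family. Let $\Delta^+$ and $\Delta^-$ be the subsets of $\Delta$ on which $x<b$ and $a<x$, respectively.

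\begin{definition}\label{def:orbits}
Let $\cS$ be a family of UFs, $u\in\cS$ and $t=(a,x,b)\in\Delta$.
\begin{enumerate}[(i)]
\item The step $t\to u(t)$ is a \emph{right move} if $u(x)<u(b)$. The step $u(t)\to t$ is a right move if, in addition, $u(x)<u(y)$ for all $y\in(x,b]$.
\item The step $t\to u(t)$ is a \emph{left move} if $u(a)<u(x)$. The step $u(t)\to t$ is a left move if, in addition, $u(y)<u(x)$ for all $y\in[a,x)$.
\end{enumerate}
The family $\cS$ has \emph{dense orbits} if, for every $t_0\in\Delta^+$ and all $a<b$, the set
$$\{x:(a,x,b)\text{ is reached from $t_0$ by finitely many right moves}\}$$
is dense in $[a,b]$, and the same holds for $\Delta^-$ and left moves.
\end{definition}

\begin{theorem}\label{th:1}
For any family $\cS$ of UFs, the following are equivalent.
\begin{enumerate}[(i)]
\item $\cC(\cS)=\cD$.
\item Every $\rho:\M\to\R$ commuting with $\cS$ is a quantile.
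\item Every mean commuting with $\cS$ is a coordinate.
\item $\cS$ has dense orbits.
\end{enumerate}
\end{theorem}

The mappings in (i) and (ii) are arbitrary, so one cannot pass from finite lotteries to general distributions by approximation. Our proof instead takes the supremum of $\rho$ over all distributions that place prescribed masses in two intervals. This supremum depends only on the endpoints of the intervals, and it still commutes with $\cS$.

When $\cS$ contains all UFs, (i) is Theorem 1 of \citet{CLW25} and (ii) is the characterization of \citet{FLW23} on $\M$. Both need only two functions. Let
$$\tau(x)=x+1,\qquad \lambda(x)=\min\{\max\{2x,0\},2\}.$$

\begin{theorem}\label{th:2}
A mapping $T:\M\to\M$ is a probability distortion if and only if it commutes with $T^\tau$ and $T^\lambda$. There is no mapping $T_0:\M\to\M$ with $\cC(\{T_0\})=\cD$.
\end{theorem}

Here $\tau$ is a transfer of one unit, and $\lambda$ is the payoff of two insurance contracts, each covering the layer $[0,1]$. The choice of the pair matters.

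\begin{example}
Lower the cap in $\lambda$ from $2$ to $1$. Every triple reached from $(0,0,1)$ by right moves then has an integer middle coordinate. By Theorem \ref{th:1}, the modified pair does not characterize $\cD$.
\end{example}

For transforms that respect location and scale, the criterion can be read off the graphs of the functions. Call a UF $u$ \emph{flat-then-rising} if $u(a)=u(x)<u(b)$ for some $a<x<b$, and \emph{rising-then-flat} if $u(a)<u(x)=u(b)$ for some $a<x<b$.

\begin{proposition}\label{pr:affine}
If $\cC(\cS)=\cD$, then $\cS$ has a flat-then-rising member and a rising-then-flat member. The converse holds if $\cS$ contains all increasing affine bijections.
\end{proposition}

Thus, given location and scale, any one UF with a bounded nondegenerate level set is enough. On the other hand, no family of strictly increasing UFs is enough, and neither is any family of concave UFs.

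Triples cannot be replaced by pairs in Theorem \ref{th:1}. Suppose that $c(a,b)\in[a,b]$ commutes with all increasing bijections of $\R$. Then $c(0,1)$ is fixed by every such bijection fixing $0$ and $1$, so $c\equiv a$ or $c\equiv b$. Yet this family fails the necessary condition in Proposition \ref{pr:affine}. Functions of finitely many variables commuting with this particular family are surveyed by \citet{MM09}.

\section{Utility transforms}\label{sec:UT}

Distortions with continuous DFs commute with all of $\cU^*$, so $\cU^*$ is the class they can hope to characterize. For a continuous DF $d$, define its upper and lower inverses by
$$d^+(p)=\max\{s:d(s)=p\},\qquad d^-(p)=\min\{s:d(s)=p\}.$$
The \emph{orbit} of a point under a set of maps consists of its images under all finite compositions of these maps, including the empty composition.

\begin{theorem}\label{th:3}
For any family $\cW$ of continuous DFs, the following are equivalent.
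\begin{enumerate}[(i)]
\item $\cC(\cW)=\cU^*$.
\item The only functions $m:[0,1]\to[0,1]$ with $m\circ d=d\circ m$ for all $d\in\cW$ are the identity and the constants $0$ and $1$.
\item Each $p\in[0,1)$ has a dense orbit in $[0,1]$ under $\{d,d^+:d\in\cW\}$, and each $p\in(0,1]$ has a dense orbit in $[0,1]$ under $\{d,d^-:d\in\cW\}$.
\end{enumerate}
\end{theorem}

One variable now does the work of three, because every DF fixes the endpoints of the triple $(0,p,1)$.

\begin{example}
For $\alpha,\beta\in(0,1)$, let $\cW$ consist of $\min\{p/\alpha,1\}$ and $\max\{(p-\beta)/(1-\beta),0\}$. These distortions extract the tail below the level $\alpha$ and the tail above the level $\beta$. We claim that $\cC(\cW)=\cU^*$ if and only if $\beta\le\alpha$.

The upper inverses on $[0,1)$, and the lower inverses on $(0,1]$, are the contractions $\alpha p$ and $\beta+(1-\beta)p$, which preserve both half-open intervals. If $\beta\le\alpha$, the images of $[0,1]$ under their $n$-fold compositions cover $[0,1]$ and have lengths tending to $0$. Hence the orbits in (iii) are dense. If $\beta>\alpha$, the attractor of the contractions is a Cantor set containing $0$ and $1$. It is preserved by both DFs and their upper inverses, so the orbit of $0$ is not dense.
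\end{example}

To reach $\cU$ itself we must allow jumps. Call a family $\cW$ of DFs \emph{separating} if, whenever $0<s<t<1$, some finite composition $w$ of its members has $w(s)=0$ and $w(t)=1$.

\begin{proposition}\label{pr:jumps}
Let $\cW$ be any family of DFs.
\begin{enumerate}[(i)]
\item If $\cW$ is separating, then $\cC(\cW)\subseteq\cU^*$.
\item Suppose that $\cC(\cW)\subseteq\cU^*$. Then $\cC(\cW)=\cU$ if and only if some member of $\cW$ is not right-continuous and some member is not left-continuous.
\end{enumerate}
\end{proposition}

This leads to the optimal form of Theorem 2 of \citet{CLW25}. Let
$$d_1(p)=\begin{cases}3p/2,&p\le1/2,\\ 1,&p>1/2,\end{cases}\qquad\qquad d_2(p)=1-d_1(1-p).$$

\begin{theorem}\label{th:4}
A mapping $T:\M\to\M$ is a utility transform if and only if it commutes with $T_{d_1}$ and $T_{d_2}$. There is no mapping $T_0:\M\to\M$ with $\cC(\{T_0\})=\cU$.
\end{theorem}

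Condition (iii) of Theorem \ref{th:1} and condition (ii) of Theorem \ref{th:3} depend only on the restrictions of the members of the family to finite sets. The next example shows that no condition of this kind decides whether $\cC(\cW)=\cU$, or whether $\cC(\cW)\subseteq\cU^*$, for general $\cW$.

\begin{example}\label{ex:no}
Let $J=(1/3,2/3)$. Let $\cW_1$ consist of the DFs that map $J$ injectively into $J$, and let $\cW_2$ consist of those members of $\cW_1$ that take finitely many values on $[0,1]\setminus J$. The two families have the same restrictions to every finite set $E$. Indeed, given $d\in\cW_1$, round its argument down to $E\cup\{0\}$ on $[0,1/3]$ and up to $E\cup\{1\}$ on $[2/3,1]$. The result lies in $\cW_2$ and agrees with $d$ on $E$.

Each $p\in(0,1)$ is sent to $1/2$ by a homeomorphism in $\cW_1$. Also, $\cW_1$ has a continuous member with $d^+(0)=1/4$ and $d^-(1)=3/4$. So the continuous members of $\cW_1$ satisfy Theorem \ref{th:3}(iii). As $\cW_1$ also has members with both kinds of jump, Proposition \ref{pr:jumps}(ii) gives $\cC(\cW_1)=\cU$.

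Now let $\mathcal N$ be the set of cdfs in $\M$ that take uncountably many values in $J$, and let $d\in\cW_2$. If $F\in\mathcal N$, then $T_d(F)\in\mathcal N$. If $F\notin\mathcal N$, then $T_d(F)$ has countable range, so $T_d(F)\notin\mathcal N$. By \eqref{eq:easy}, the mapping equal to $T^\tau$ on $\mathcal N$ and to the identity elsewhere belongs to $\cC(\cW_2)$. It fixes all point masses without being the identity, so it is not in $\cU^*$.
\end{example}

\section{Choquet quantiles}\label{sec:CQ}

The criterion of Section \ref{sec:PD} does not depend on having a probability measure. Let $\cA$ be an algebra on a nonempty set $\Omega$. Let $\cX$ be the set of bounded $X:\Omega\to\R$ such that $\{X>x\}$ and $\{X\ge x\}$ belong to $\cA$ for all $x$. A \emph{Choquet quantile} is a mapping
$$R(X)=\inf\{x\in\R:v(X\ge x)=0\},\qquad X\in\cX,$$
where $v:\cA\to\{0,1\}$ is increasing, $v(\emptyset)=0$ and $v(\Omega)=1$. These mappings go back to \citet{C07}. We say that $R:\cX\to\R$ commutes with $\cS$ if $R(u(X))=u(R(X))$ for all $X\in\cX$ and $u\in\cS$. Choquet quantiles commute with all UFs, and \citet[Theorem 1]{LMW26} show that no other mapping does.

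\begin{theorem}\label{th:5}
If a family $\cS$ of UFs has dense orbits, then every $R:\cX\to\R$ commuting with $\cS$ is a Choquet quantile. The converse holds whenever $\cA$ contains three disjoint nonempty sets.
\end{theorem}

Theorem 3.1 of \citet{A26} is the case where $\cS$ consists of all translations, floors $\max\{x,c\}$ and caps $\min\{x,c\}$. That family has dense orbits: a floor, a cap and a translation take any triple in $\Delta^+$ to $(0,0,\varepsilon)$, for every small $\varepsilon>0$, by reversible right moves, and $\Delta^-$ is symmetric. By Theorems \ref{th:1}, \ref{th:2} and \ref{th:5}, the two identities
$$R(X+1)=R(X)+1,\qquad R(\lambda(X))=\lambda(R(X))$$
already characterize Choquet quantiles on every algebra. No single UF does so when $\cA$ contains three disjoint nonempty sets.

\section{Discussions}\label{sec:disc}

\citet{CLW25} interpret a transform as the way a decision maker perceives a lottery. In these terms, Theorem \ref{th:2} says that any perception outside Yaari's model is inconsistent with one of two fixed contracts, at some lottery. Theorem \ref{th:4} gives two fixed reweightings with the same role for expected utility. The tests do not depend on the decision maker.

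The same authors propose a study of the closure operator $\cC^2=\cC\circ\cC$ and its closed sets. Theorem \ref{th:1} identifies all subsets of $\cU$ whose closure is $\cU$. Theorems \ref{th:2} and \ref{th:4} show that each of $\cU$ and $\cD$ is the closure of two elements and of no fewer. Moreover, the UFs in any closed proper subset of $\cU$ commute with a common mean other than a coordinate. This parallels the question of the arity of witnesses for centralizing monoids on finite sets; see \citet{MR17}. What remains open is an exact criterion for discontinuous DFs. By Example \ref{ex:no}, it would have to involve their behaviour on infinite sets.

\appendix

\section{Proof of Theorem \ref{th:1}}\label{app:1}

We repeatedly use the following fact. An increasing continuous $u$ maps $[a,b]$ onto $[u(a),u(b)]$, and commutes with suprema and infima of nonempty bounded sets.

The first lemma is needed in two settings. One is that of Section \ref{sec:PD}. In the other, $\cS$ is a family of continuous DFs and $\Delta=\{(0,x,1):x\in[0,1]\}$, so that $(a,b)=(0,1)$ in Definition \ref{def:orbits} and throughout the proof. Reflection of the line, or of $[0,1]$, exchanges left and right moves. This justifies the appeals to symmetry below.

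\begin{lemma}\label{le:means}
In either setting, $\cS$ has dense orbits if and only if every mean commuting with $\cS$ is a coordinate.
\end{lemma}

\begin{proof}
Call $K\subseteq\Delta^+$ \emph{invariant} if it is closed under right moves, and write $K_{a,b}=\{x:(a,x,b)\in K\}$. The condition on right moves in Definition \ref{def:orbits} says that every nonempty invariant $K$ has $K_{a,b}$ dense in $[a,b]$ for all $a<b$.

\emph{The ``if'' part.} Let $K$ be nonempty and invariant. Put
$$L(a,x,b)=(K_{a,b}\cap[x,b])\cup\{b\},\qquad m(t)=\inf L(t).$$
We claim that $u(L(t))=L(u(t))$ for $u\in\cS$ and $t=(a,x,b)\in\Delta$. If $y\in L(t)$, then either $u(y)=u(b)$, or a right move gives $u(y)\in K_{u(a),u(b)}$. In both cases $u(y)\in L(u(t))$. Conversely, let $z\in L(u(t))$, and let $y$ be the largest point of $[x,b]$ with $u(y)=z$. Either $y=b$, or $z<u(b)$ and $(u(a),z,u(b))\to(a,y,b)$ is a right move starting in $K$. In both cases $y\in L(t)$, which proves the claim.

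Hence $m$ is a mean commuting with $\cS$, and so a coordinate. Since $m\ge x$ everywhere and $m=x<b$ on $K$, we get $m\equiv x$. Thus $K_{a,b}$ is dense in $[a,b]$ for all $a<b$. Left moves are symmetric.

\emph{The ``only if'' part.} For any mean $n$ commuting with $\cS$, the set
$$K(n)=\{(a,x,b)\in\Delta^+:n(a,x,b)\le x\}$$
is invariant. Indeed, $n(t)\le x$ implies $u(n(t))\le u(x)$, and the reverse implication holds when $u>u(x)$ on $(x,b]$.

\emph{Step 1. A mean $c=c(a,b)$ that commutes with $\cS$ and does not depend on $x$ satisfies $c\equiv a$ or $c\equiv b$.} If $K(c)$ is empty, then $c\equiv b$. Otherwise all its sections are dense, and $c\equiv a$.

\emph{Step 2. There are $u\in\cS$ and $a<x<b$ with $u(a)=u(x)<u(b)$. There are also $u\in\cS$ and $a<x<b$ with $u(a)<u(x)=u(b)$.} If the first statement failed, the triples of the form $(a,a,b)$ in $\Delta^+$ would form a nonempty invariant set whose sections are not dense. The second statement is symmetric.

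Now let $m$ be a mean commuting with $\cS$.

\emph{Step 3. If $m(a,a,b)\equiv a$, then $m\le x$. If $m(a,b,b)\equiv b$, then $m\ge x$.} For the first statement, note that the mean $n(a,x,b)=\sup_{y\in[a,x]}m(a,y,b)$ commutes with $\cS$, and that $K(n)$ contains the triples $(a,a,b)$ with $a<b$. So the sections of $K(n)$ are dense. For $y<b$ we obtain $m(a,y,b)\le x$ for points $x>y$ arbitrarily close to $y$, and hence $m(a,y,b)\le y$. For $y=b$ this holds because $m$ is a mean. The second statement is symmetric.

\emph{Step 4. If $m(a,b,b)\equiv a$, then $m\equiv a$. If $m(a,a,b)\equiv b$, then $m\equiv b$.} By symmetry we prove only the first statement. The means
$$n(a,x,b)=\sup_{y\in[x,b]}m(a,y,b),\qquad c(a,b)=\sup_{x\in[a,b]}\min\{x,n(a,x,b)\}$$
commute with $\cS$, and $n$ is decreasing in $x$.

Suppose that $c\equiv b$. Then there are $y_k\to b$ with $n(a,y_k,b)\to b$, so $n(a,x,b)=b$ whenever $x<b$. By Step 2, choose $u$ and $a<x<b$ with $u(a)<u(x)=u(b)$. This gives the contradiction
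$$u(b)=u(n(a,x,b))=n(u(a),u(b),u(b))=m(u(a),u(b),u(b))=u(a).$$
So $c\equiv a$ by Step 1, and hence $m(a,x,b)=a$ whenever $x>a$. Next choose $u$ and $a<x<b$ with $u(a)=u(x)<u(b)$. Then
$$m(u(a),u(a),u(b))=u(m(a,x,b))=u(a)<u(b).$$
Step 1, applied to $(a,b)\mapsto m(a,a,b)$, now gives $m(a,a,b)\equiv a$. Thus $m\equiv a$.

Finally, Step 1 applies to both $m(a,a,b)$ and $m(a,b,b)$. Either one hypothesis of Step 4 holds, or both hypotheses of Step 3 hold. In all cases $m$ is a coordinate.
\end{proof}

The second lemma passes from triples to arbitrary risks. We state it in the setting of Section \ref{sec:CQ}.

\begin{lemma}\label{le:lift}
Let $\cS$ be a family of UFs such that every mean commuting with $\cS$ is a coordinate. Then every $R:\cX\to\R$ commuting with $\cS$ is a Choquet quantile, with $v(A)=R(\id_A)$.
\end{lemma}

\begin{proof}
For $A\in\cA$ and nonempty compact intervals $I,J$, let $\cX_A(I,J)$ be the set of $X\in\cX$ with values in $I$ on $A^c$ and in $J$ on $A$. For every UF $u$,
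\begin{equation}\label{eq:onto}
\{u(X):X\in\cX_A(I,J)\}=\cX_A(u(I),u(J)).
\end{equation}
The inclusion $\subseteq$ is clear. For the other one, let $g_I(z)=\min\{y\in I:u(y)=z\}$ on $u(I)$, and define $g_J$ likewise. Given $Y$ in the right-hand side, put $X=g_I(Y)$ on $A^c$ and $X=g_J(Y)$ on $A$. Then $u(X)=Y$, and $X\in\cX$ because $g_I$ and $g_J$ are increasing.

\emph{Step 1. We have $\inf X\le R(X)\le\sup X$.} Let $h(x)$ be the value of $R$ at the constant $x$. The mean $\min\{\max\{h(x),a\},b\}$ commutes with $\cS$, so it is a coordinate. Taking $(a,b)$ to contain both $x$ and $h(x)$ gives $h(x)=x$. Next, let
$$m_0(a,x,b)=\sup\big\{\min\{R(X),b\}:X\in\cX,\ a\le X\le x\big\}.$$
This lies in $[x,b]$, and it commutes with $\cS$ by \eqref{eq:onto}. Since $m_0(a,a,b)=a$, it is not the third coordinate, so $m_0\le x$. Taking $b>x$ shows that $a\le X\le x$ implies $R(X)\le x$. The lower bound is symmetric.

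\emph{Step 2. For $A\in\cA$ we have $v(A):=R(\id_A)\in\{0,1\}$. If $X\le x$ on $A^c$ and $X\ge x$ on $A$, then}
\begin{equation}\label{eq:dich}
v(A)=0\ \Longrightarrow\ R(X)\le x,\qquad\quad v(A)=1\ \Longrightarrow\ R(X)\ge x.
\end{equation}
By Step 1, $R(a\id_{A^c}+b\id_A)$ is a mean. It commutes with $\cS$ and does not depend on $x$. So either it is identically $a$ and $v(A)=0$, or it is identically $b$ and $v(A)=1$. In the first case, consider
\begin{align*}
m_1(a,x,b)&=\sup\{R(X):X\in\cX_A(\{a\},[x,b])\},\\
m_2(a,x,b)&=\sup\{R(X):X\in\cX_A([a,x],[x,b])\}.
\end{align*}
By Step 1 and \eqref{eq:onto}, both are means commuting with $\cS$, and hence coordinates. As $m_1(a,b,b)=a$, we have $m_1\equiv a$. Then $m_2(a,a,b)=m_1(a,a,b)=a$, so $m_2$ is not the third coordinate, and $m_2\le x$. This is the first implication in \eqref{eq:dich}. The second follows symmetrically, using infima over $\cX_A([a,x],\{b\})$ and $\cX_A([a,x],[x,b])$.

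\emph{Step 3. Conclusion.} Applying \eqref{eq:dich} to $A=\{X\ge x\}$ shows that $v(X\ge x)$ equals $1$ for $x<R(X)$ and $0$ for $x>R(X)$. This is the required formula for $R$. Step 1 gives $v(\emptyset)=0$ and $v(\Omega)=1$. For $A\subseteq B$, we test on $X=\id_A+\id_B$, as \citet{A26} does. If $v(A)=1$ and $v(B)=0$, then \eqref{eq:dich} gives $2\le R(X)\le1$, which is impossible. So $v$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Lemma \ref{le:means} gives (iii)$\Leftrightarrow$(iv).

(i)$\Rightarrow$(ii). If $\rho$ commutes with $\cS$, then $F\mapsto\delta_{\rho(F)}$ belongs to $\cC(\cS)$, and so equals some $T_d$. Since $d(p)=T_d(B_p)(0)\in\{0,1\}$ for all $p$, the mapping $\rho$ is a quantile.

(ii)$\Rightarrow$(iii). If a mean $m$ commutes with $\cS$, then so does
$$\rho(F)=m(q_{1/3}(F),q_{2/3}(F),q_1(F)).$$
Thus $\rho$ is a quantile. On the laws $(\delta_a+\delta_x+\delta_b)/3$ it equals $m(a,x,b)$, and on these laws a fixed quantile selects a fixed coordinate.

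(iii)$\Rightarrow$(ii). Take $\Omega=(0,1)$ with its Borel sets and Lebesgue measure $\mathbb P$, and apply Lemma \ref{le:lift} to $R(X)=\rho(\text{law of }X)$. Then $v(A)=1-d(\mathbb P(A^c))$, where $d(p)=1-\rho(B_p)$. By the properties of $v$, the function $d$ is a $\{0,1\}$-valued DF. Every $F\in\M$ is the law of some $X\in\cX$, so $\rho(F)=\inf\{x:d(F(x-))=1\}$. This is $q_p(F)$ if $d=\id_{[p,1]}$, and $q_p^+(F)$ if $d=\id_{(p,1]}$.

(ii)$\Rightarrow$(i). We have $\cD\subseteq\cC(\cS)$ by \eqref{eq:easy}. Let $T\in\cC(\cS)$. As in \citet{CLW25}, consider the output quantiles $\rho_s=q_s\circ T$ for $s\in(0,1)$. Each commutes with $\cS$ and is therefore a quantile. So $\delta_{\rho_s(F)}=T_{e_s}(F)$ for a $\{0,1\}$-valued DF $e_s$. The value $e_s(p)=\id_{\{\rho_s(B_p)\le0\}}$ is decreasing in $s$, so $d(p)=\int_0^1e_s(p)\,\mathrm ds$ is well defined and is a DF. By bounded convergence,
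\begin{equation}\label{eq:mix}
T(F)(x)=\int_0^1\id_{\{\rho_s(F)\le x\}}\,\mathrm ds=\int_0^1(e_s\circ F)(x+)\,\mathrm ds=(d\circ F)(x+).
\end{equation}
Hence $T=T_d$.
\end{proof}

\section{Proofs of Theorem \ref{th:2} and Proposition \ref{pr:affine}}\label{app:2}

We generate a countable family with dense orbits from $\tau$ and $\lambda$. The idea of obtaining countably many maps from two goes back to \citet{S35}, who worked with arbitrary self-maps of a set.

\begin{proof}[Proof of Theorem \ref{th:2}]
For integers $n\ge0$ and $k$, let $w_{n,k}(x)=\lambda(2^nx-k)$. This function rises linearly from $0$ to $2$ on the dyadic interval $[k2^{-n},(k+1)2^{-n}]$, and is constant on either side. Checking the cases $z\le0$, $0\le z\le1$ and $z\ge1$ gives $\lambda(\lambda(z)-j)=\lambda(2z-j)$ for $j\in\{0,1\}$. Hence
$$w_{0,k}=\lambda\circ\tau^{-k},\qquad w_{n+1,2k+j}=\lambda\circ\tau^{-j}\circ w_{n,k}.$$
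A mapping that commutes with the bijection $T^\tau$ also commutes with its inverse. Therefore $\cD\subseteq\cC(\{\tau,\lambda\})\subseteq\cC(\cS)$, where $\cS$ is the family of all $w_{n,k}$. By Theorem \ref{th:1}, it suffices to show that $\cS$ has dense orbits.

From any $(a,x,b)\in\Delta^+$, a dyadic interval inside $(x,b)$ gives a right move to $(0,0,2)$. Given $a'<b'$, each dyadic interval $[y,y']\subseteq(a',b')$ gives a right move from $(0,0,2)$ to $(a',y,b')$. These points $y$ are dense in $[a',b']$. Left moves are handled in the same way, through $(0,2,2)$ and the right endpoints $y'$.

For the last statement, suppose that $\cC(\{T_0\})=\cD$. As $T_0$ commutes with itself, $T_0\in\cD$. Then \eqref{eq:easy} gives $T^\tau\in\cC(\{T_0\})=\cD$. This is false, because probability distortions fix all point masses.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:affine}]
Necessity follows from Theorem \ref{th:1} and Step 2 in the proof of Lemma \ref{le:means}. Conversely, a flat-then-rising $u\in\cS$ is constant on some $[z-\varepsilon,z]$ with $\varepsilon>0$, and exceeds $u(z)$ on $(z,\infty)$. Given $(a,x,b)\in\Delta^+$, apply an increasing affine bijection sending $x$ to $z$ and $a$ into $[z-\varepsilon,z]$. Then apply $u$, and then an increasing affine bijection, to arrive at $(0,0,1)$. All three steps and their reverses are right moves. So any triple in $\Delta^+$ can be reached from any other. A rising-then-flat member gives the same for $\Delta^-$, and Theorem \ref{th:1} applies.
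\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{app:3}

\begin{proof}[Proof of Theorem \ref{th:3}]
(ii)$\Leftrightarrow$(iii). This is Lemma \ref{le:means} in its second setting. A mean is then any self-map of $[0,1]$, and the coordinates are $0$, the identity and $1$. The right moves on $[0,1)$ are $p\to d(p)$, when $d(p)<1$, and $p\to d^+(p)$. The omitted point $1$ is fixed by $d$ and $d^+$, so it does not affect density. Left moves are symmetric.

(i)$\Rightarrow$(ii). If $m$ commutes with $\cW$, then $T(F)=B_{m(F(0))}$ defines a member of $\cC(\cW)$. Hence $T=T^u$ for an increasing $u$, and
$$m(p)=T(B_p)(0)=p\,\id_{\{u(0)\le0\}}+(1-p)\,\id_{\{u(1)\le0\}}.$$
Since $u(0)\le u(1)$, this is identically $0$, $p$ or $1$.

(ii)$\Rightarrow$(i). For an increasing $u$ and fixed $y$, the mapping $F\mapsto T^u(F)(y)$ is one of $0$, $1$, $F(x)$ and $F(x-)$, with $x$ fixed. Each of these commutes with continuous DFs, so $\cU^*\subseteq\cC(\cW)$.

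Let $T\in\cC(\cW)$. Fix $x,y\in\R$ and put $\rho(F)=T(F)(y)$, so that $\rho(T_d(F))=d(\rho(F))$ for $d\in\cW$. For $0\le s\le t\le1$, let
$$\cQ(s,t)=\{F\in\M:F(x-)\le s,\ F(x)\ge t\}.$$
Each of these sets contains $\cQ(0,1)=\{\delta_x\}$.

We claim that $T_d$ maps $\cQ(s,t)$ onto $\cQ(d(s),d(t))$. It clearly maps into this set. Given $G\in\cQ(d(s),d(t))$, let $f=d^-\circ G$ on $(-\infty,x)$ and $f=d^+\circ G$ on $[x,\infty)$. Then $f\le s$ on the first interval and $f\ge t$ on the second. So $f$ is increasing, and it equals $0$ far to the left and $1$ far to the right. The cdf $F(z)=f(z+)$ lies in $\cQ(s,t)$ and satisfies $d\circ F=G$, which proves the claim.

Let $M(s,t)$ and $N(s,t)$ be the supremum and the infimum of $\rho$ on $\cQ(s,t)$. By the claim,
$$M(d(s),d(t))=d(M(s,t)),\qquad N(d(s),d(t))=d(N(s,t)),\qquad d\in\cW.$$
So (ii) applies to each of the four functions
$$p\mapsto M(0,p),\qquad p\mapsto N(p,1),\qquad p\mapsto M(p,p),\qquad p\mapsto N(p,p).$$
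The first two are decreasing, and hence constant. Their common value is $\rho(\delta_x)$, which must therefore be $0$ or $1$. If $\rho(\delta_x)=0$, then $M(0,0)=0$, so $M(p,p)\le p$ for all $p$. If $\rho(\delta_x)=1$, then $N(1,1)=1$, so $N(p,p)\ge p$ for all $p$.

As $x$ and $y$ were arbitrary, $T(\delta_x)=\delta_{u(x)}$ for some function $u:\R\to\R$. Every $F\in\M$ lies in $\cQ(p,p)$ for $p=F(x-)$ and for $p=F(x)$. We conclude that
\begin{equation}\label{eq:dual}
\begin{aligned}
u(x)>y\ &\Longrightarrow\ T(F)(y)\le F(x-),\\
u(x)\le y\ &\Longrightarrow\ T(F)(y)\ge F(x).
\end{aligned}
\end{equation}
Taking $y=u(x)$ and $F=\delta_{x'}$ with $x'<x$ shows that $u$ is increasing. So $H=\{u\le y\}$ is empty, a left half-line or $\R$. Its probability under $F$ equals both $\sup_{x\in H}F(x)$ and $\inf_{x\notin H}F(x-)$, with $\sup\emptyset=0$ and $\inf\emptyset=1$. Thus \eqref{eq:dual} gives $T(F)(y)=T^u(F)(y)$.
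\end{proof}

\section{Proofs of Proposition \ref{pr:jumps} and Theorem \ref{th:4}}\label{app:4}

\begin{proof}[Proof of Proposition \ref{pr:jumps}]
(i) Let $T\in\cC(\cW)$. For $0<s<t<1$, choose a composition $w=w^{s,t}$ with $w(s)=0$ and $w(t)=1$. Then $T$ commutes with $T_w$, and for every distribution $G$,
\begin{equation}\label{eq:supp}
T_w(G)\text{ is supported in }[q_s(G),q_t(G)].
\end{equation}
Each $T_w$ fixes $\delta_x$, and hence fixes $T(\delta_x)$. Using \eqref{eq:supp} with the levels $(1/4,1/2)$ and $(1/2,3/4)$, we see that $T(\delta_x)=\delta_{u(x)}$ for some $u(x)\in\R$.

If $G(x-)\le s<t\le G(x)$, then $T_w(G)=\delta_x$, so $T_w(T(G))=\delta_{u(x)}$. By \eqref{eq:supp}, we have in this case
\begin{equation}\label{eq:atom}
q_s(T(G))\le u(x)\le q_t(T(G)).
\end{equation}

Now take any $F$ and $0<s<t<1$, and put $a=q_s(F)$ and $b=q_t(F)$. Let $G$ equal $0$ on $(-\infty,a)$, $F$ on $[a,b)$, and $1$ on $[b,\infty)$. Apply \eqref{eq:atom} at $a$ with the levels $(s/2,s)$, and at $b$ with the levels $(t,(1+t)/2)$. This gives
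$$u(a)\le q_s(T(G))\le q_t(T(G))\le u(b).$$
Every pair $a<b$ arises in this way, so $u$ is increasing. For $w=w^{s,t}$ we have $w\circ F=w\circ G$, and hence $T_w(T(F))=T_w(T(G))$. By \eqref{eq:supp}, this distribution is supported both in $[q_s(T(F)),q_t(T(F))]$ and in $[u(a),u(b)]$. The two intervals therefore meet, so
$$u(q_s(F))\le q_t(T(F)),\qquad q_s(T(F))\le u(q_t(F)).$$
It follows that $q_{r-\varepsilon}(T(F))\le u(q_r(F))\le q_{r+\varepsilon}(T(F))$ for $r\in(0,1)$ and all small $\varepsilon>0$. Thus $q_r(T(F))=u(q_r(F))$ for all but countably many $r$, and $T(F)=T^u(F)$.

(ii) If all members of $\cW$ are right-continuous, they commute with $F\mapsto B_{F(0)}$, which is $T^u$ for $u=\id_{(0,\infty)}$. If all are left-continuous, they commute with $F\mapsto B_{F(0-)}$, which is $T^u$ for $u=\id_{[0,\infty)}$. Neither mapping lies in $\cU$. This proves necessity.

For sufficiency, $\cU\subseteq\cC(\cW)$ by \eqref{eq:easy}. Let $T^u\in\cC(\cW)$ with $u$ increasing. We show that $u$ is continuous by adapting the test in \citet[Appendix B]{CLW25}. Write $\mathrm U[a,b]$ for the uniform law on $[a,b]$.

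Suppose that $u(x)<u(x+)$. Choose $d\in\cW$ and $p<1$ with $d(p)<d(p+)$, and let $F=p\delta_x+(1-p)\mathrm U[x,x+1]$. On the interval $(u(x),u(x+))$, the cdf $T_d(T^u(F))$ equals $d(p)$, whereas $T^u(T_d(F))$ equals $T_d(F)(x)=d(p+)$. This is a contradiction.

Suppose that $u(x-)<u(x)$. Choose $d\in\cW$ and $p>0$ with $d(p-)<d(p)$, and let $F=p\,\mathrm U[x-1,x]+(1-p)\delta_x$. On $(u(x-),u(x))$, the two cdfs equal $d(p)$ and $T_d(F)(x-)=d(p-)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
At $1/2$, the function $d_1$ is not right-continuous and $d_2$ is not left-continuous. By Proposition \ref{pr:jumps}, it remains to show that $\{d_1,d_2\}$ is separating.

Let $0<s<t<1$. If $t\le1/2$, apply $d_1$ to both points, and if $s\ge1/2$, apply $d_2$. Each such step multiplies $t-s$ by $3/2$, so after finitely many steps we have $s<1/2<t$. Now $d_2$ sends $s$ to $0$ and $t$ to a positive number. Finitely many applications of $d_1$ then send this number to $1$, while fixing $0$.

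If $\cC(\{T_0\})=\cU$, then $T_0\in\cU$, so $\cD\subseteq\cU$ by \eqref{eq:easy}. This is false, since the only utility transform fixing all point masses is the identity.
\end{proof}

\section{Proof of Theorem \ref{th:5}}\label{app:5}

\begin{proof}[Proof of Theorem \ref{th:5}]
The first statement follows from Lemmas \ref{le:means} and \ref{le:lift}.

For the converse, partition $\Omega$ into nonempty sets $A_1,A_2,A_3\in\cA$, and pick $\omega_i\in A_i$. Let $m$ be a mean commuting with $\cS$. Define $R(X)$ as the value of $m$ at the increasing rearrangement of $(X(\omega_1),X(\omega_2),X(\omega_3))$. Then $R$ commutes with $\cS$, so it is the Choquet quantile of some $v$. For $a\le x\le b$ we obtain
$$m(a,x,b)=R(a\id_{A_1}+x\id_{A_2}+b\id_{A_3})=
\begin{cases}a,&v(A_2\cup A_3)=0,\\ b,&v(A_3)=1,\\ x,&\text{otherwise}.\end{cases}$$
Thus $m$ is a coordinate, and $\cS$ has dense orbits by Lemma \ref{le:means}.
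\end{proof}

\section{General spaces of distributions}\label{app:gen}

The same two pairs of functions work on the set $\M_0$ of all distributions on $\R$.

\begin{proposition}
Let $T:\M_0\to\M_0$.
\begin{enumerate}[(i)]
\item $T$ commutes with $T^\tau$ and $T^\lambda$ if and only if $T=T_d$ for a DF $d$ with $d(0+)=0$ and $d(1-)=1$.
\item $T$ commutes with $T_{d_1}$ and $T_{d_2}$ if and only if $T=T^u$ for a UF $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identity \eqref{eq:easy} holds on $\M_0$ for DFs that are continuous at $0$ and $1$; see \citet[Appendix F]{CLW25}. This gives both ``if'' parts.

For the ``only if'' part of (i), fix $s\in(0,1)$ and let $\rho_s=q_s\circ T$. By Theorems \ref{th:1} and \ref{th:2}, $\rho_s$ agrees on $\M$ with a quantile $q$. Extend $q$ to $\M_0$ by the same formula, with values in $[-\infty,\infty]$, and extend each $w=w_{n,k}$ to $[-\infty,\infty]$ by continuity. As in Appendix \ref{app:2}, $T$ commutes with $T^w$. Since $T^w(F)\in\M$ for every $F\in\M_0$,
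$$w(\rho_s(F))=\rho_s(T^w(F))=q(T^w(F))=w(q(F)).$$
The functions $w_{n,k}$ separate the points of $[-\infty,\infty]$, so $\rho_s=q$ on $\M_0$. Hence \eqref{eq:mix} holds on $\M_0$. Taking $F$ normal and letting $x\to\pm\infty$ gives $d(0+)=0$ and $d(1-)=1$.

For the ``only if'' part of (ii), the arguments of Appendix \ref{app:4} apply unchanged, as they do not use compactness of supports.
\end{proof}

\end{document}
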